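\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Sph}{{\bf S}}
\newcommand{\lieh}{{\mathfrak h}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\liei}{{\mathfrak I}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\Lie}{{\mathcal L}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Zeros of conformal vector fields]{Zeros of Riemannian conformal vector fields: an elementary proof of Frances' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frances proved that near a zero of a Riemannian conformal vector field, in dimension at least three, either the field is Killing for a conformally related metric or the manifold is conformally flat. We give a short proof, which includes the normal form and the extension to Lie algebras of fields. It uses ordinary differential equations in place of the Cartan connection.
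\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq 3$, with conformal class $[g]$. A smooth vector field $X$, with local flow $\phi_X^t$, is {\it conformal} if $\Lie_Xg=2\psi g$ for some function $\psi$. It is {\it inessential} on an open set $U$ if it is a Killing field of some metric of $[g]_{|U}$, and {\it essential} on $U$ otherwise. We write $\Conf(U)$ for the Lie group of conformal diffeomorphisms of $U$, with the topology of $C^\infty$ convergence on compact sets.

The basic examples are the conformal fields of the round sphere $\Sph^n$, called {\it M\"obius fields}. At a zero $x_0$, any conformal field $X$ agrees to second order, in suitable coordinates, with a M\"obius field $X_h$. This is its {\it holonomy field} (see section \ref{sec.holonomy}). Our purpose is to give a simple proof of the following result of C.~Frances \cite[Theorem 1.2]{frances}.

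\begin{theorem}[Frances]
\label{thm.main}
Let $X$ be a smooth conformal vector field on a smooth Riemannian manifold $(M,g)$ of dimension $n\geq 3$, and let $x_0$ be a zero of $X$. Exactly one of the following holds.
\begin{enumerate}
\item On some neighborhood $U$ of $x_0$, the field $X$ is complete and its flow is relatively compact in $\Conf(U)$. Then $X$ is inessential on $U$ and linearizable at $x_0$.
\item Some neighborhood of $x_0$ is conformally flat, and $X$ is essential on every neighborhood of $x_0$.
\end{enumerate}
In either case, a smooth diffeomorphism defined near $x_0$ carries $X$ to $X_h$.
\end{theorem}

We also prove the version for Lie algebras of conformal fields \cite[Theorem 7.1]{frances}, which is theorem \ref{thm.algebras} below.

The hard part is conformal flatness. The proof in \cite{frances} develops conformal geodesics into the sphere by means of the Cartan connection and bounds their lengths. It then transports holonomy sequences along them, and applies results of \cite{degenerescence} and \cite{rang1} on sequences of conformal maps. The same tools give the pseudo-Riemannian results of Frances and Melnick \cite{fm}. When the linear part of $X$ vanishes, \v Cap and Melnick \cite{cm} obtain a flat open set having $x_0$ in its closure from their theory of flows on parabolic geometries.

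We replace this part of the argument by two differential inequalities. After the inversion $y=x/|x|^2$, the point $x_0$ is at infinity and $X$ is an infinitesimal similarity of $\R^n$, up to an error $O(1/|y|)$. If this similarity is not a rotation, the derivatives of $|y|^2$ and of one linear function of $y$ show that every orbit near $x_0$ tends to $x_0$ in one direction of time. The Weyl tensor $W$ vanishes along such an orbit, because $|W|\,|X|^2$ is a first integral (for $n=3$ one uses the Cotton tensor). No estimate on the differential of the flow is needed.

Several ingredients are old. The plan of deducing flatness from the behavior of orbits near a fixed point goes back, for complete fields, to Obata \cite{obata} and Alekseevskii \cite{aleks}. Yoshimatsu \cite{yoshimatsu} gave a direct proof of Alekseevskii's local statement; we have not been able to compare its details with ours, and we claim no novelty for the statement of proposition \ref{prop.orbits}. Using $|W|$ to produce invariants of the flow is a classical device; see \cite{nagano}, \cite{obata}, \cite{lafontaine}. Viewing a conformal field with a zero as an asymptotic symmetry of a Euclidean end is familiar in general relativity; see \cite{bom}. Finally, in the case of a rotation we linearize $X$ by a conformal exponential map. This is the argument of \cite[Proposition 4.2]{frances} (compare \cite{capocci}), written without the Cartan bundle. What we contribute is the short proof of proposition \ref{prop.orbits}, which needs no completeness assumption, and the resulting direct route to the full theorem.

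\subsection{Organisation of the paper}
Section \ref{sec.background} states the classical facts that we use. Section \ref{sec.geodesics} constructs the conformal exponential map. In section \ref{sec.hol-lin} we describe the holonomy as a Taylor polynomial and treat the case where it is a rotation. Section \ref{sec.dynamics} treats all other cases and is independent of section \ref{sec.geodesics}. The last section concludes the proof.

\section{Conformal structures and M\"obius fields}
\label{sec.background}

\subsection{The model space}
\label{sec.model}
Let $\delta=\langle\ ,\ \rangle$ be the Euclidean metric. We identify $\Sph^n$ with $\R^n\cup\{\infty\}$ and call $P$ the group of M\"obius transformations fixing $0$. By Liouville's theorem, the conformal fields of $\delta$ which are defined on a connected neighborhood of $0$ and vanish at $0$ are the M\"obius fields
\begin{equation}
\label{eq.mobius}
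Y(x)=Ax-\lambda x+|x|^2b-2\langle b,x\rangle x,\qquad A\in\oo(n),\ \lambda\in\R,\ b\in\R^n.
\end{equation}
They form a Lie algebra $\liep$. In the coordinate $y=x/|x|^2$, the group $P$ is the group of affine similarities of $\R^n$, and the field (\ref{eq.mobius}) reads
\begin{equation}
\label{eq.affine}
Y(y)=Ay+\lambda y+b.
\end{equation}

\begin{definition}
The field $Y\in\liep$ is {\it elliptic} if $\lambda=0$ and $b\in\Img A$, that is, if (\ref{eq.affine}) is an infinitesimal rotation $A(y-z)$ about some point $z\in\R^n$.
\end{definition}

This property is invariant under conjugation by $P$. Recall also that $\R^n=\Ker A\oplus\Img A$, since $A$ is skew-symmetric.

\subsection{Changes of metric}
Let $\nabla$ be the Levi-Civita connection of $g$, and let $S=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g\big)$ be its Schouten tensor. Put $\hat g=e^{2\sigma}g$ and $\theta=d\sigma$. For a vector field $v$ and a $1$-form $\alpha$, the usual transformation laws \cite[1.159]{besse} give
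\begin{equation}
\label{eq.laws}
\begin{aligned}
\hat\nabla_vv&=\nabla_vv+2\theta(v)v-|v|^2\theta^\sharp,\\
\hat\nabla_v\alpha&=\nabla_v\alpha-\theta(v)\alpha-\alpha(v)\theta+g(\alpha,\theta)v^\flat,\\
\hat S(v,\cdot)&=S(v,\cdot)-\nabla_v\theta+\theta(v)\theta-\tfrac12|\theta|^2v^\flat.
\end{aligned}
\end{equation}

\subsection{Conformal curvature}
\label{sec.weyl}
If $n\geq4$, let $T$ be the Weyl tensor, with one contravariant and three covariant indices, and put $k=2$. If $n=3$, let $T$ be the Cotton tensor, with three covariant indices, and put $k=3$. The tensor $T$ depends only on $[g]$, so that
\begin{equation}
\label{eq.weight}
|T|_{e^{2\sigma}g}=e^{-k\sigma}|T|_g.
\end{equation}
By the Weyl--Schouten theorem, $T$ vanishes on an open set if and only if this set is conformally flat, that is, covered by charts in which $g$ is conformal to $\delta$.

\section{Conformal geodesics}
\label{sec.geodesics}

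Let $\gamma$ be a curve with velocity $v$, and let $\beta$ be a $1$-form along $\gamma$. The conformal geodesic equations, in the form used by Friedrich and Schmidt \cite{fs}, are
\begin{equation}
\label{eq.geodesic}
\begin{aligned}
\nabla_vv+2\beta(v)v-|v|^2\beta^\sharp&=0,\\
\nabla_v\beta-\beta(v)\beta+\tfrac12|\beta|^2v^\flat-S(v,\cdot)&=0.
\end{aligned}
\end{equation}
Write the left-hand sides for $\hat g=e^{2\sigma}g$ and a pair $(\gamma,\alpha)$. The terms $|v|^2\alpha^\sharp$ and $|\alpha|^2v^\flat$ are the same for $\hat g$ as for $g$, and substituting (\ref{eq.laws}) gives the left-hand sides for $g$ and $(\gamma,\alpha+\theta)$. Hence {\it if $(\gamma,\beta)$ is a solution for $g$, then $(\gamma,\beta-d\sigma)$ is a solution for $e^{2\sigma}g$.}

For $w\in T_{x_0}M$, let $(\gamma_w,\beta_w)$ be the solution with $\gamma_w(0)=x_0$, $\gamma_w'(0)=w$ and $\beta_w(0)=0$. It is constant for $w=0$, so
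$$E(w):=\gamma_w(1)$$
is defined and smooth near $0$. The system is invariant under linear changes of parameter. Therefore $E(sw)=\gamma_w(s)$ and $D_0E=\mathrm{Id}$. We fix an open ball $\mathcal B\subset T_{x_0}M$, centered at $0$, which $E$ maps diffeomorphically onto a neighborhood of $x_0$.

\begin{lemma}
\label{lem.exp}
Let $w\in\mathcal B$, and let $f$ be a conformal embedding into $M$ of a neighborhood of $\gamma_w([0,1])$. Assume that $f(x_0)=x_0$ and $f^*g=e^{2\sigma}g$, where $\sigma$ and $d\sigma$ vanish at $x_0$. Then $f(E(w))=E(D_{x_0}f(w))$.
\end{lemma}

\begin{proof}
The pair $(\gamma_w,\beta_w-d\sigma)$ solves (\ref{eq.geodesic}) for $f^*g$, so its image under $f$ solves (\ref{eq.geodesic}) for $g$. This image has initial point $x_0$, initial velocity $D_{x_0}f(w)$ and initial $1$-form $0$. By uniqueness, $f\circ\gamma_w=\gamma_{D_{x_0}f(w)}$.
\end{proof}

\section{Holonomy and linearizability}
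\label{sec.hol-lin}

From now on, $\liei_{x_0}$ denotes the Lie algebra of conformal fields vanishing at $x_0$.

\subsection{The holonomy field as a Taylor polynomial}
\label{sec.holonomy}
Call a chart $x$ centered at $x_0$ {\it adapted} if some metric of the conformal class reads $\delta+O(|x|^2)$ in it. Normal coordinates of any metric of the class, defined near $x_0$, are adapted. If $x$ is adapted, so is $p\circ x$ for every $p\in P$. In particular, we are always free to translate the coordinate $y=x/|x|^2$.

Given an adapted chart and $X\in\liei_{x_0}$, let $X_h$ be the Taylor polynomial of degree two of $X$:
\begin{equation}
\label{eq.taylor}
X(x)=X_h(x)+O(|x|^3).
\end{equation}

\begin{lemma}
\label{lem.holonomy}
The map $X\mapsto X_h$ is a Lie algebra morphism from $\liei_{x_0}$ to $\liep$. A change of adapted chart conjugates it by an element of $P$.
\end{lemma}

\begin{proof}
We may assume $g=\delta+O(|x|^2)$. Since $X(0)=0$, we have
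\begin{equation}
\label{eq.lie}
2\psi g=\Lie_Xg=\Lie_{X_h}\delta+O(|x|^2).
\end{equation}
Comparing terms of degree at most one shows that $X_h$ is conformal for $\delta$, so $X_h\in\liep$. If $X,Z\in\liei_{x_0}$, then $[X,Z]=[X_h,Z_h]+O(|x|^3)$ and $[X_h,Z_h]\in\liep$. Thus $[X,Z]_h=[X_h,Z_h]$.

The transition map $f$ between two adapted charts satisfies $f^*\delta=e^{2\sigma}\delta+O(|x|^2)$. The group $P$ contains the linear similarities. It also contains the translations $y\mapsto y+c$, which are tangent to the identity at $x=0$ and pull $\delta$ back to $(1-4\langle c,x\rangle+O(|x|^2))\delta$. After composing $f$ with an element of $P$, we may therefore assume that $D_0f=\mathrm{Id}$ and $f^*\delta=\delta+O(|x|^2)$. The Christoffel symbols of $f^*\delta$ at $0$ then vanish, and they are the second derivatives of $f$ at $0$. So $f(x)=x+O(|x|^3)$, and such a change of chart does not affect $X_h$.
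\end{proof}

\begin{remark}
The field $X_h$ is the holonomy field of \cite[section 4.1]{frances}. There, the holonomy flow $\{h^t\}\subset P$ is determined by $\phi_X^t.b_0=b_0.h^t$, where $b_0$ is a point of the normal Cartan bundle over $x_0$. In the standard construction of this bundle \cite[Chapter IV]{kobayashi}, such a point is the $2$-jet at $0$ of the inverse of an adapted chart. Conformal maps act on the left, and $P$ on the right, by composition of jets. The relation thus says that $\phi_X^t$, read in the chart, has the same $2$-jet at $0$ as $h^t$. Differentiating in $t$, we see that $X_h$ generates $\{h^t\}$. This remark serves only to match the two definitions.
\end{remark}

\subsection{Linearization}

\begin{proposition}
\label{prop.linear}
Fix an adapted chart. There is a smooth diffeomorphism $E$ from a ball $\mathcal B\subset\R^n$ centered at $0$ onto a neighborhood of $x_0$, with $E(0)=x_0$, which has the following property: if $X\in\liei_{x_0}$ and $X_h(x)=Ax$ with $A\in\oo(n)$, then $E^*X=X_h$ on $\mathcal B$.
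\end{proposition}

\begin{proof}
Choose $g=\delta+O(|x|^2)$, identify $T_{x_0}M$ with $\R^n$ by the chart, and take $E$ and $\mathcal B$ from section \ref{sec.geodesics}. For $X$ as in the statement, (\ref{eq.lie}) gives $\psi=O(|x|^2)$. Hence $(\phi_X^t)^*g=e^{2\sigma_t}g$, where $\sigma_t=\int_0^t\psi\circ\phi_X^s\,ds$ vanishes at $x_0$ together with its differential. Moreover $D_{x_0}\phi_X^t=e^{tA}$.

Let $w\in\mathcal B$. For small $t$, the map $\phi_X^t$ is defined near the compact set $\gamma_w([0,1])$, and lemma \ref{lem.exp} gives $\phi_X^t(E(w))=E(e^{tA}w)$. Differentiating at $t=0$ proves the proposition.
\end{proof}

\section{Semi-completeness and conformal flatness}
\label{sec.dynamics}

\subsection{Orbits near the singularity}

\begin{proposition}
\label{prop.orbits}
Let $X\in\liei_{x_0}$, and assume that $X_h$ is not elliptic. Then $x_0$ has an open neighborhood $U$ such that, for each point of $U$, its orbit under $X$ or its orbit under $-X$ is defined for all $t\geq0$ and tends to $x_0$ as $t\to+\infty$.
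\end{proposition}

\begin{proof}
Take an adapted chart and put $y=x/|x|^2$. The differential of the inversion has norm $|x|^{-2}$. By (\ref{eq.affine}) and (\ref{eq.taylor}), there are $C,R>0$ such that the orbits of $X$ satisfy
\begin{equation}
\label{eq.ode}
\dot y=Ay+\lambda y+b+e(y),\qquad |e(y)|\leq \frac{C}{|y|},
\end{equation}
for $|y|\geq R$. We may increase $R$ without changing $C$. The set $K=\{x_0\}\cup\{|y|\geq R\}$ is a compact neighborhood of $x_0$, so an orbit can be continued as long as it stays in $K$. It tends to $x_0$ if $|y|\to\infty$.

\smallskip
$\bullet$ {\it First case: $\lambda\neq0$.} Changing the sign of $X$, we may assume $\lambda>0$. If $R$ is large, then for $|y|\geq R$,
$$\frac{d}{dt}|y|^2=2\lambda|y|^2+2\langle y,b+e(y)\rangle\geq\lambda|y|^2.$$
The interior of $K$ is the required neighborhood.

\smallskip
$\bullet$ {\it Second case: $\lambda=0$ and $b\notin\Img A$.} A translation of $y$ removes the component of $b$ along $\Img A$. Multiplying $X$ by a positive constant as well, we may assume from the start that $Ab=0$ and $|b|=1$. Take $R\geq2C$. Since $\langle Ay,b\rangle=\langle Ay,y\rangle=0$, equation (\ref{eq.ode}) gives
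$$\frac{d}{dt}\langle y,b\rangle\geq\frac12,\qquad\qquad \frac{d}{dt}|y|^2\geq2\langle y,b\rangle-2C.$$
Put $U=\{x_0\}\cup\{|y|^2>R^2+2C^2\}$, and consider an orbit starting in $U\setminus\{x_0\}$. Changing $X$ to $-X$ changes $b$ to $-b$ and leaves $C$, $R$ and $U$ as they are. We may therefore assume $\langle y(0),b\rangle\geq0$. For $t\geq 0$, and as long as the orbit stays in $K$, the first inequality gives $\langle y(t),b\rangle\geq t/2$. The second one then gives
$$|y(t)|^2\ \geq\ |y(0)|^2+\frac{t^2}2-2Ct\ >\ R^2+\frac{(t-2C)^2}{2}.$$
So the orbit never reaches the boundary of $K$. It is defined for all $t\geq0$, and $|y(t)|\to\infty$.
\end{proof}

\subsection{A first integral}

\begin{proposition}
\label{prop.flat}
The neighborhood $U$ of proposition \ref{prop.orbits} is conformally flat.
\end{proposition}

\begin{proof}
With the notation of section \ref{sec.weyl}, consider the continuous function
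$$F=|T|_g\,|X|_g^k.$$
By (\ref{eq.weight}), it depends only on $[g]$ and $X$. The local flow preserves both, so $F$ is constant along orbits. Since $F(x_0)=0$, proposition \ref{prop.orbits} shows that $F=0$ on $U$. It also shows that $X$ has no zero in $U\setminus\{x_0\}$. Hence $T=0$ on $U\setminus\{x_0\}$, and on $U$ by continuity. We conclude by the Weyl--Schouten theorem.
\end{proof}

\section{Lie algebras of conformal fields: proof of theorem \ref{thm.main}}
\label{sec.proof}

A subalgebra $\lieh\subset\liei_{x_0}$ is {\it essential} on $U$ if no metric of $[g]_{|U}$ admits all elements of $\lieh$ as Killing fields. Its {\it holonomy algebra} is $\lieh_h=\{X_h\ |\ X\in\lieh\}$. Theorem \ref{thm.main} is the case $\lieh=\R X$ of the following statement.

\begin{theorem}[Frances]
\label{thm.algebras}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq3$, and let $\lieh$ be a Lie algebra of smooth conformal fields vanishing at $x_0$. Exactly one of the following holds.
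\begin{enumerate}
\item On some neighborhood $U$ of $x_0$, the fields of $\lieh$ are complete and generate a relatively compact subgroup $H\subset\Conf(U)$. Then $H$ preserves a metric of $[g]_{|U}$ and is linearizable at $x_0$.
\item Some neighborhood of $x_0$ is conformally flat, and $\lieh$ is essential on every neighborhood of $x_0$.
\end{enumerate}
In either case, there is a smooth diffeomorphism from a neighborhood of $x_0$ onto a neighborhood of $0$ in $\Sph^n$ which carries every $X\in\lieh$ to $X_h$.
\end{theorem}

\subsection{A common center of rotation}
The next lemma is not needed for a single field. It replaces \cite[Lemma 7.2]{frances}, which is proved there by induction on the dimension.

\begin{lemma}
\label{lem.center}
Let $\liek\subset\liep$ be a subalgebra whose elements are all elliptic. Then the fields of $\liek$, read in the coordinate $y$, have a common zero in $\R^n$.
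\end{lemma}

\begin{proof}
Write each $Y\in\liek$ as $Y(y)=A_Y(y-z_Y)$. The linear map $Y\mapsto A_Y$ is injective, and $A_{[Y,Z]}=-[A_Y,A_Z]$. So $(Y|Z)=-\tr(A_YA_Z)$ is a scalar product on $\liek$ for which every $\mathrm{ad}\,Z$ is skew-symmetric. Choose an orthonormal basis $(Y_i)$ and put $q(y)=\sum_i|Y_i(y)|^2$. Each $Z\in\liek$ is a Euclidean Killing field, so
$$Z\cdot q=2\sum_i\langle[Z,Y_i],Y_i\rangle=2\sum_{i,j}\big([Z,Y_i]\,\big|\,Y_j\big)\,\langle Y_j,Y_i\rangle=0$$
by skew-symmetry.

As $q$ is the squared norm of an affine map, it attains its minimum, and does so exactly on an affine subspace $y_0+\bigcap_i\Ker A_{Y_i}$. The flow of $Z$ preserves this subspace, whence $Z(y_0)\in\Ker A_Z$. But $Z(y_0)=A_Z(y_0-z_Z)$ also lies in $\Img A_Z$. Thus $Z(y_0)=0$.
\end{proof}

We now prove theorem \ref{thm.algebras}. Note first that the second sentence of (1) follows from the first. Indeed, averaging $g$ over the compact group $\overline H$ gives an $H$-invariant metric of $[g]_{|U}$, and the exponential map of this metric at $x_0$ linearizes $H$. In particular, (1) and (2) exclude each other. Next, by lemma \ref{lem.holonomy}, it is enough to prove the last assertion of the theorem for one adapted chart. There are two cases.

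\subsection{Every element of $\lieh_h$ is elliptic}
By lemma \ref{lem.center}, after a translation of $y$ all the fields of $\lieh_h$ vanish at $y=0$. By (\ref{eq.mobius}) and (\ref{eq.affine}), this means that $X_h(x)=A_Xx$ with $A_X\in\oo(n)$, for every $X\in\lieh$. Proposition \ref{prop.linear} gives a diffeomorphism $E:\mathcal B\to U$ such that $E^*X=X_h$ for all $X\in\lieh$. This is the required conjugacy.

Rotations preserve $\mathcal B$. So the fields of $\lieh$ are complete on $U$, and generate the group $H=EH_0E^{-1}$, where $H_0\subset\mathrm{SO}(n)$ is generated by the matrices $e^{tA_X}$. The closure of $H_0$ is compact, and by continuity it preserves the conformal class of $E^*g$. Hence $H$ is relatively compact in $\Conf(U)$, and (1) holds.

\subsection{Some element of $\lieh_h$ is not elliptic}
Choose $X\in\lieh$ such that $X_h$ is not elliptic. By proposition \ref{prop.flat}, a neighborhood of $x_0$ is conformally flat. Suppose that $X$ were Killing for a metric of the conformal class near $x_0$. In normal coordinates of this metric, which are adapted, $X$ would be linear and skew-symmetric. By lemma \ref{lem.holonomy}, $X_h$ would then be elliptic in every adapted chart. So $X$, and with it $\lieh$, is essential on every neighborhood of $x_0$, and (2) holds.

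Finally, take a chart centered at $x_0$, with connected domain, in which $g$ is conformal to $\delta$. This chart is adapted. By Liouville's theorem, every $Z\in\lieh$ has the form (\ref{eq.mobius}) in it, and therefore equals its Taylor polynomial $Z_h$. The chart is thus the required conjugacy. This completes the proof of theorems \ref{thm.algebras} and \ref{thm.main}. \qed

\begin{remark}
The alternative is the same if $\Conf(U)$ carries the topology of uniform convergence on compact sets, as in \cite{frances}. In the elliptic case, the group $H$ is still relatively compact. In the other case, apply proposition \ref{prop.orbits} to the manifold $U$. For a suitable sign, any limit of $\phi_X^{t_j}$ with $t_j\to\pm\infty$ sends two distinct points to $x_0$, so it cannot belong to $\Conf(U)$.
\end{remark}

\begin{remark}
In normal coordinates, (\ref{eq.mobius}) and (\ref{eq.lie}) give $\psi=-\lambda-2\langle b,x\rangle+O(|x|^2)$. So case (1) of theorem \ref{thm.main} occurs exactly when $\psi(x_0)=0$ and the gradient of $\psi$ at $x_0$ lies in the image of $(\nabla X)_{x_0}$. This recovers the criterion for inessentiality of Beig and Capocci \cite[Theorem 2.1]{capocci}; see also \cite{bmo}.
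\end{remark}

\end{document}
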